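\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,tikz-cd,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fl}{\mathcal{F}\ell}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\hP}{\widehat{P}}
\newcommand{\std}{\mathrm{std}}
\newcommand{\ant}{\mathrm{ant}}
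\newcommand{\br}{\beta}
\newcommand{\BS}{\mathrm{BS}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\HHH}{\mathrm{HHH}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\RHom}{\mathrm{RHom}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\lift}[1]{\underline{#1}}
\newcommand{\newword}[1]{\emph{\textbf{#1}}}

\title[Splicing arbitrary braids]{Splicing arbitrary braids and the product in Khovanov--Rozansky homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The splicing maps of Gorsky, Kim, Scroggin and Simental are open embeddings of a product of two braid varieties into a third one. We extend them from positive braids to arbitrary braids, and prove that in homology they induce composition in the Hecke category. In particular, they induce the product on the lowest $a$-degree of Khovanov--Rozansky homology. We then extend splicing to all $a$-degrees. To every braid word we attach a filtered space whose successive quotients compute the whole triply graded homology, with an associative gluing map that computes the whole product. Finally, we give a spectral sequence that recovers the homology of a braid variety from splicing maps, and list the irreducible components of the complement of the image of a splicing map.
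\end{abstract}
\maketitle

\section{Introduction}

The splicing maps of \cite{GKSS} were modelled on a product in link homology. We prove that they realize this product, and we remove the restrictions to positive braids and to the lowest $a$-degree.

\subsection{Splicing arbitrary braids}

Let $\br^1,\br^2$ be positive braids on $k$ strands, and let $r_1$ be the length of $\br^1$. Write $\lift{w}$ for a reduced positive word of $w\in S_k$, and $\Delta=\lift{w_0}$. Gorsky, Kim, Scroggin and Simental \cite[Theorem 1.1]{GKSS} construct open embeddings of braid varieties
\begin{equation}\label{eq:GKSS}
\Psi_{r_1,w}: X\big(\lift{w^{-1}w_0}\,\br^1\big)\times X\big(\br^2\lift{w}\big)\hookrightarrow X(\br^1\br^2).
\end{equation}
Their motivation \cite[Section 1.4]{GKSS} is the product in Khovanov--Rozansky homology
\begin{equation}\label{eq:product}
\HHH^{a}(\gamma^1)\otimes\HHH^{b}(\gamma^2)\to\HHH^{a+b}(\gamma^1\gamma^2),
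\end{equation}
which is defined for all braids $\gamma^1,\gamma^2$ and all Hochschild degrees $a,b$. For $a=b=0$ and special braids $\gamma^1,\gamma^2$, the three spaces in \eqref{eq:product} are the equivariant homologies of the three varieties in \eqref{eq:GKSS}. The two maps are not compared in \cite{GKSS}.

Our first step is to allow negative crossings. Let $B,B_-,T\subset G=\GL(k)$ be the groups of upper triangular, lower triangular and diagonal matrices, and let $\CF(u)$ be the coordinate flag of $u\in S_k$.

\begin{definition}\label{def:Z}
Let $\br=\sigma_{i_1}^{\varepsilon_1}\cdots\sigma_{i_r}^{\varepsilon_r}$, $\varepsilon_j=\pm1$, be a braid word. A \newword{gallery} of type $\br$ is a sequence of flags $\CF^\bullet=(\CF^0,\dots,\CF^r)$ in $\C^k$ in which $\CF^{j-1}$ and $\CF^j$ differ at most in their $i_j$-dimensional subspaces. For $u\in S_k$, let $Z(u,\br)$ be the variety of galleries such that
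\[
\CF^0=\CF^{\std},\qquad \CF^r\in B_-\CF(u),\qquad \CF^{j-1}\neq\CF^j\ \text{ whenever }\varepsilon_j=+1.
\]
Let $\partial Z(u,\br)$ be the locus where $\CF^{j-1}=\CF^j$ for some $j$ with $\varepsilon_j=-1$, and set
\[
\sH_*(u,\br)=H^T_*\big(Z(u,\br),\partial Z(u,\br)\big).
\]
\end{definition}

The variety $Z(u,\br)$ is smooth and $\partial Z(u,\br)$ is a normal crossings divisor. For positive $\br$ this divisor is empty. In that case $Z(w_0,\br)=X(\br)$, and $Z(e,\br)$ is the double Bott--Samelson variety $\BS(\br)$. Also, $Z(u,\lift{w})$ is the open Richardson variety $R(u,w)$.

Let $K_\br$ be the object attached to $\br$ in the Hecke category $(D^b_B(G/B),*)$, see Section \ref{sec:hecke}.

\begin{theorem}\label{thm:main}
Let $\br^1,\br^2$ be arbitrary braid words, and let $u,v\in S_k$.
\begin{itemize}
\item[(a)] There is a $T$-equivariant isomorphism of pairs
\[
\Psi: Z(v,\br^1)\times Z(u,\lift{v}\br^2)\xrightarrow{\ \cong\ }\CU_v:=\big\{\CF^\bullet\in Z(u,\br^1\br^2)\mid \CF^{r_1}\pitchfork\CF(vw_0)\big\}.
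\]
For positive words, $u=w_0$ and $v=w_0ww_0$, it is the map \eqref{eq:GKSS}.
\item[(b)] With coefficients in $\Z$ or in a field, there are isomorphisms
\[
\theta:\Ext^{-m}(K_{\lift{u}},K_\br)\xrightarrow{\ \cong\ }\sH_m(u,\br)
\]
for all $u$ and $\br$, under which splicing is composition. That is,
\[
\Psi_*\big(\theta(f)\times\theta(g)\big)=\theta\big((f*\id)\circ g\big)\in\sH_*(u,\br^1\br^2)
\]
for all $f\in\Ext^*(K_{\lift{v}},K_{\br^1})$ and $g\in\Ext^*(K_{\lift{u}},K_{\lift{v}}*K_{\br^2})$. The same holds for non-equivariant homology and $\Ext$ groups.
\end{itemize}
\end{theorem}

\subsection{Splicing in all $a$-degrees}\label{sec:intro-a}

For $u=v=e$ the splicing map is simple to describe. The last flag of a gallery $\CF^\bullet\in Z(e,\br^1)$ is $g\CF^{\std}$ for a unique lower unitriangular matrix $g$, and $\Psi(\CF^\bullet,\CG^\bullet)$ is the concatenation $(\CF^\bullet,g\CG^\bullet)$. To reach higher $a$-degrees we keep this formula, let $g$ be any matrix, and record the rank of $g-1$.

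Let $P(\br)$ be the projective variety of all galleries of type $\br$ that start at $\CF^{\std}$. Let $\widetilde{P}(\br)$ be its real oriented blow-up along the divisors $\{\CF^{j-1}=\CF^j\}$ with $\varepsilon_j=+1$. Set
\[
Y(\br)=\big\{(\CF^\bullet,g)\in\widetilde{P}(\br)\times G\mid \CF^r=g\CF^{\std}\big\},\qquad
Y_a(\br)=\{\rk(g-1)\le a\}\subseteq Y(\br).
\]
The torus $T$ acts on flags as usual and on $g$ by conjugation. Let $\partial Y_a(\br)\subseteq Y_a(\br)$ be the union of $Y_{a-1}(\br)$ and the loci $\{\CF^{j-1}=\CF^j\}$ with $\varepsilon_j=-1$. The formula
\begin{equation}\label{eq:mu}
\mu\big((\CF^\bullet,g),(\CG^\bullet,h)\big)=\big((\CF^\bullet,g\CG^\bullet),gh\big)
\end{equation}
defines associative $T$-equivariant maps $Y(\br^1)\times Y(\br^2)\to Y(\br^1\br^2)$. Since $gh-1=g(h-1)+(g-1)$, they restrict to maps of pairs $(Y_a,\partial Y_a)\times(Y_b,\partial Y_b)\to(Y_{a+b},\partial Y_{a+b})$.

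\begin{theorem}\label{thm:all-a}
Take complex coefficients, and let all braid words be arbitrary.
\begin{itemize}
\item[(a)] For every $a$ there is an isomorphism
\[
H^T_*\big(Y_a(\br),\partial Y_a(\br)\big)\cong\HHH^a(\br).
\]
The two gradings on the right are determined by degree and weight, see \eqref{eq:gradings}.
\item[(b)] Under these isomorphisms, $\mu$ induces the product \eqref{eq:product} for all $a$ and $b$.
\item[(c)] The spaces $Z(e,\br)$ and $Y_0(\br)$ are both contained in
\[
\widetilde{Z}(\br)=\{\CF^\bullet\in\widetilde{P}(\br)\mid\CF^r\pitchfork\CF^{\ant}\},
\]
and both inclusions are isomorphisms on equivariant homology relative to the divisors of the negative letters. The splicing map for $u=v=e$ extends to the spaces $\widetilde{Z}$, and its restriction to the spaces $Y_0$ is $\mu$.
\end{itemize}
\end{theorem}

Together, the two theorems compare \eqref{eq:GKSS} with \eqref{eq:product}.

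\begin{corollary}\label{cor:HHH}
In the setting of Theorem \ref{thm:main}, put $\gamma^1=(\lift{v})^{-1}\br^1$ and $\gamma^2=\br^2(\lift{u})^{-1}\lift{v}$. With complex coefficients and up to shifts of grading, there are isomorphisms
\begin{gather*}
\sH_*(v,\br^1)\cong\HHH^0(\gamma^1),\qquad \sH_*(u,\lift{v}\br^2)\cong\HHH^0(\gamma^2),\\
\sH_*(u,\br^1\br^2)\cong\HHH^0(\gamma^1\gamma^2),
\end{gather*}
which carry $\Psi_*$ to the product. In particular, \eqref{eq:GKSS} induces the product for $\gamma^1=\Delta^{-1}\lift{w^{-1}w_0}\,\br^1$ and $\gamma^2=\br^2\lift{w}\Delta^{-1}$.
\end{corollary}

\begin{remark}
The proof of Theorem \ref{thm:main} applies to any connected reductive group, while Theorem \ref{thm:all-a} is specific to $\GL(k)$. The spaces $Y_a(\br)$ are in general only real semialgebraic, and $\mu$ is not an open embedding. We do not know a model of \eqref{eq:product} by open embeddings of varieties when $a,b>0$.
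\end{remark}

\subsection{Beyond the open set}

The sets $\CU_v$ cover $Z(u,\br^1\br^2)$, but their intersections need not be products of braid varieties, and splicing through general permutations is not associative (Example \ref{ex:nonassoc}). In homology both difficulties disappear.

\begin{corollary}\label{cor:bar}
Take non-equivariant homology of pairs, with coefficients in a field. There is a spectral sequence converging to the homology of $Z(u,\br^1\br^2)$ with
\[
E^1_{m,*}=\bigoplus_{v_0<\dots<v_m}H_*\Big(Z(v_m,\br^1)\times\prod_{i=1}^{m}R(v_{i-1},v_i)\times Z(u,\lift{v_0}\br^2)\Big).
\]
The sum is over chains in the Bruhat order, and $d^1$ is the alternating sum of the splicing maps that remove one element of the chain.
\end{corollary}

For positive words we also determine what a single splicing map misses. Theorem \ref{thm:walks} lists the irreducible components of the complement of $\CU_v$ in terms of walks in $S_k$. For braid varieties, their equations are the functions that \cite[Conjecture 1.4]{GKSS} proposes to freeze. Our results are independent of that conjecture; see \cite{GKSS,Mizuno,BGS} for work on it.

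\subsection{Connections to other work}

The closest result to Theorem \ref{thm:main} is due to Eberhardt and Stroppel \cite[Section 3]{ES}. They multiply open Richardson varieties, and show that this computes the composition of extensions between standard sheaves. This is the non-equivariant case of Theorem \ref{thm:main} in which $\br^1$ is reduced and $\br^2$ is empty. Like them, we use hyperbolic localization \cite{Braden} to compute $\Ext$ groups.

The additive relation between $\HHH^0$ and Richardson or braid varieties is due to Galashin--Lam \cite{GL} and Trinh \cite{Trinh}. Webster and Williamson \cite{WW1,WW2} expressed the Hochschild homology of Soergel bimodules as cohomology equivariant for conjugation, and obtained $\HHH$ as a page of a weight spectral sequence. We use both ideas. Kitchloo \cite{Kitchloo} obtains $\HHH$ as a page of a spectral sequence from spaces similar to $Y(\br)$. Individual Hochschild degrees were described through Springer theory and character sheaves in \cite{Trinh,BT,HL}.

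The new ingredient in Theorem \ref{thm:all-a} is that the filtration by $\rk(g-1)$ separates the Hochschild degrees, and does so multiplicatively. On the unitary group, this is the filtration of Miller's stable splitting \cite{Miller}.

\subsection{Organization of the paper}

Section \ref{sec:background} fixes conventions. We prove the two parts of Theorem \ref{thm:main} in Sections \ref{sec:splicing} and \ref{sec:composition}. Section \ref{sec:all-a} proves Theorem \ref{thm:all-a} and Corollary \ref{cor:HHH}; its main step is Proposition \ref{prop:rank}. Section \ref{sec:rest} contains Corollary \ref{cor:bar} and the description of the complement.

\section{Background}\label{sec:background}

\subsection{Flags}

We identify the flag variety $\Fl$ with $G/B$, and permutations with their matrices. Thus $\CF(v)=vB$, $\CF^{\std}=\CF(e)$ and $\CF^{\ant}=\CF(w_0)$. Let $U_+\subset B$ and $U_-\subset B_-$ be the unipotent radicals, and put
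\begin{gather*}
C_v=B\,\CF(v),\qquad C^v=B_-\CF(v),\qquad O_v=vU_-\CF^{\std}=\{\CF\mid\CF\pitchfork\CF(vw_0)\},\\
N_v=U_+\cap vU_-v^{-1},\qquad N^v=U_-\cap vU_-v^{-1}.
\end{gather*}
The groups $N_v$, $N^v$ and $vU_-v^{-1}$ act simply transitively on $C_v$, $C^v$ and $O_v$. Multiplication in either order identifies $N_v\times N^v$ with $vU_-v^{-1}$ as a variety. So every $\CF\in O_v$ has unique expressions
\begin{equation}\label{eq:factor}
\CF=x\CF(v),\qquad x=x_+x_-=y_-y_+,\qquad x_+,y_+\in N_v,\quad x_-,y_-\in N^v.
\end{equation}
Define $\rho_v:O_v\to C^v$ by $\rho_v(\CF)=x_-\CF(v)=x_+^{-1}\CF$. The next lemma is a form of the Kazhdan--Lusztig lemma, cf.\ \cite[Lemma 2.2]{KWY}.

\begin{lemma}\label{lem:KL}
Let $\pi:S\to\Fl$ be a $B$-equivariant map of varieties, and let $p:Q\to\Fl$ be a $B_-$-equivariant one. The following maps are $T$-equivariant isomorphisms:
\begin{itemize}
\item[(a)] $\pi^{-1}(O_v)\to N_v\times\pi^{-1}(C^v)$, $s\mapsto(x_+,x_+^{-1}s)$, where \eqref{eq:factor} is applied to $\pi(s)$;
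\item[(b)] $p^{-1}(O_v)\to C^v\times p^{-1}(C_v)$, $s\mapsto(\rho_vp(s),y_-^{-1}s)$, where \eqref{eq:factor} is applied to $p(s)$.
\end{itemize}
\end{lemma}
\begin{proof}
The inverse of (a) is the action map. A point of the target of (b) determines $x_-$ and $y_+$. The equation $x_+x_-=y_-y_+$ is equivalent to $y_+x_-^{-1}=y_-^{-1}x_+$. It therefore has a unique solution $(x_+,y_-)$, which depends regularly on $(x_-,y_+)$. Acting by $y_-$ on the second component inverts (b).
\end{proof}

\subsection{Equivariant homology}\label{sec:homology}

We use equivariant derived categories \cite{BL} with coefficients in $\Bbbk$, which is $\Z$ or a field. All functors are derived. We write $\omega_X$ for the dualizing complex, $\Bbbk_S$ for the constant sheaf on a locally closed subset $S$ extended by zero, and $H^*_{T,c}(X,K)$ for the equivariant cohomology of the $!$-pushforward of $K$ to a point. For a closed $T$-stable subspace $A\subseteq X$ we set
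\begin{equation}\label{eq:homology}
H^T_m(X,A)=H^{-m}_{T,c}\big(X,\sHom(\Bbbk_{X\setminus A},\omega_X)\big).
\end{equation}
Without the group, this is singular homology. These groups are covariant in $(X,A)$, have cross products, and are modules over $\sR=H^*_T(\pt)=\Bbbk[x_1,\dots,x_k]$. For $\Bbbk=\C$ and a $T$-variety $X$, the localization theorem says that $H^T_*(X^T)\to H^T_*(X)$ becomes an isomorphism over the fraction field of $\sR$.

Let $S$ be a smooth variety with a simple normal crossings divisor, whose components are divided into two groups $D^+$ and $D^-$. Let $\CL_S$ be the extension of the dualizing complex of $S\setminus(D^+\cup D^-)$ by $j_!$ across $D^+$ and by $j_*$ across $D^-$. Locally this is an external product of complexes in one variable. Hence the order of the two extensions is immaterial, and $\CL_S$ is compatible with products and with $!$-pullback along smooth maps. By \eqref{eq:homology},
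\begin{equation}\label{eq:pair}
H^{-m}_{T,c}(S,\CL_S)=H^T_m(S\setminus D^+,\,D^-\setminus D^+).
\end{equation}
On any variety of galleries of type $\br$, we let $D_j=\{\CF^{j-1}=\CF^j\}$, and $D^{\pm}$ is the union of the $D_j$ with $\varepsilon_j=\pm1$.

\subsection{The Hecke category}\label{sec:hecke}

The Bott--Samelson variety $P(\br)$ is smooth and projective. The $D_j$ are $B$-stable divisors with simple normal crossings, and their intersections are the Bott--Samelson varieties of the subwords. Let $\pi:P(\br)\to\Fl$ be given by the last flag, and define
\[
K_\br=\pi_*\CL_{P(\br)}\in D^b_B(\Fl).
\]
By the definition of convolution, $K_{\br^1\br^2}=K_{\br^1}*K_{\br^2}$. The object $K_{\lift{v}}$ is $\omega_{C_v}$ extended by zero. It is invertible, and its inverse is $K_{(\lift{v})^{-1}}$ up to an even shift; see for instance \cite[Section 2]{BBM}. Since $U_+$ is contractible, $\Ext$ groups in $D^b_B(\Fl)$ may be computed $T$-equivariantly.

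\subsection{Khovanov--Rozansky homology}

Here $\Bbbk=\C$ and $\deg x_i=2$. Let $M_i=(\sR\otimes_{\sR^{s_i}}\sR)\langle2\rangle$, where $\langle2\rangle$ lowers degrees by $2$. The Rouquier complex $\sC(\br)$ is the tensor product over $\sR$ of the complexes
\[
\sC(\sigma_i)=\big[M_i\to\sR\langle2\rangle\big],\qquad \sC(\sigma_i^{-1})=\big[\sR\to M_i\big],
\]
with $M_i$ in cohomological degree $0$. The maps are multiplication and $1\mapsto x_i\otimes1-1\otimes x_{i+1}$. We use the standard identification
\[
M(\br):=M_{i_1}\otimes_\sR\cdots\otimes_\sR M_{i_r}=H^T_{-*}(P(\br)).
\]
The left and right actions $x_i$ and $x_i'$ are the Chern classes of the graded pieces of $\CF^0$ and $\CF^r$. Up to sign, the two maps above are restriction to, and pushforward from, the divisors $D_j$.

For a bimodule $M$, the Hochschild cohomology $\HH^a(M)=\Ext^a_{\sR\otimes\sR}(\sR,M)$ is computed by the Koszul complex $M\otimes\Lambda^\bullet(\xi_1,\dots,\xi_k)$ with differential $\sum(x_i-x_i')\xi_i$. The \emph{internal degree} of a class is the degree of its $M$-components. Up to overall shifts, Khovanov--Rozansky homology is \cite{Khovanov}
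\[
\HHH^a(\br)=H^*\big(\HH^a(\sC(\br))\big),
\]
where $\HH^a$ is applied to each term. Tensoring over $\sR$ gives natural maps $\HH^a(M)\otimes\HH^b(M')\to\HH^{a+b}(M\otimes_\sR M')$. With the Koszul sign rule, these induce \eqref{eq:product}.

\section{Splicing arbitrary braids}\label{sec:splicing}

\subsection{The splicing map}

By Lemma \ref{lem:KL}(a), the open subset $\pi^{-1}(O_u)\subseteq P(\br)$ is isomorphic to $N_u\times\pi^{-1}(C^u)$, compatibly with the divisors $D_j$. So $\pi^{-1}(C^u)$, if nonempty, is smooth and irreducible of dimension $r-\ell(u)$, and the $D_j$ have simple normal crossings on it. By definition $Z(u,\br)=\pi^{-1}(C^u)\setminus D^+$.

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
Let $Q$ be the variety of galleries of type $\br^2$ that end in $C^u$ and start anywhere. Let $p:Q\to\Fl$ be given by the first flag; it is $B_-$-equivariant. A flag in $C_v$ is the end of a unique gallery of type $\lift{v}$ starting at $\CF^{\std}$. Hence
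\[
Z(u,\lift{v}\br^2)=p^{-1}(C_v)\setminus D^+.
\]
For $\CF^\bullet\in\CU_v$, apply \eqref{eq:factor} to $\CF^{r_1}$ and set
\begin{equation}\label{eq:Phi}
\Phi(\CF^\bullet)=\Big(x_+^{-1}(\CF^0,\dots,\CF^{r_1}),\ y_-^{-1}(\CF^{r_1},\dots,\CF^r)\Big).
\end{equation}
Cutting a gallery at $\CF^{r_1}$ identifies $\CU_v$ with the complement of $D^+$ in
\[
\pi^{-1}(O_v)\times_{O_v}p^{-1}(O_v)\cong\pi^{-1}(C^v)\times_{C^v}p^{-1}(O_v)\cong\pi^{-1}(C^v)\times p^{-1}(C_v).
\]
Here $\pi$ refers to $\br^1$, and the two isomorphisms come from the two parts of Lemma \ref{lem:KL}. Their composite is given by \eqref{eq:Phi}, so it preserves each $D_j$. Thus $\Phi$ is an isomorphism of pairs, and we let $\Psi=\Phi^{-1}$.

It remains to compare with \eqref{eq:GKSS}. Let the words be positive, $u=w_0$ and $v=w_0ww_0$. Put $v'=w_0v^{-1}=w^{-1}w_0$. Given a point of $Z(v,\br^1)$ with last flag $x_-\CF(v)$, translate it by $v'x_-^{-1}$. It now runs from $C_{v'}$ to $\CF^{\ant}$, and we prepend the unique gallery of type $\lift{v'}$. Since $v'N^v(v')^{-1}=N_{v'}$, this is an isomorphism
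\[
Z(v,\br^1)\cong X\big(\lift{w^{-1}w_0}\,\br^1\big).
\]
Given a point of $p^{-1}(C_v)\setminus D^+$ with first flag $y_+\CF(v)$, translate it by $(y_+v)^{-1}$. It now runs from $\CF^{\std}$ to $C^{v^{-1}w_0}$, and we append the unique gallery of type $\lift{w}$ that ends at $\CF^{\ant}$. Since $v^{-1}N_vv=N^{v^{-1}w_0}$, this is an isomorphism
\[
Z(w_0,\lift{v}\br^2)\cong X(\br^2\lift{w}).
\]
Both identifications twist the $T$-action by a permutation. After them, \eqref{eq:Phi} translates the two halves of the gallery by $w_0(xv)^{-1}$ and $(xv)^{-1}$. We have $xv=vL$ with $L\in U_-$, so these are the matrices $g_1$ and $g_2$ that define $\Psi_{r_1,w}^{-1}$ in \cite[Section 5.1]{GKSS}.
\end{proof}

\subsection{Open Richardson varieties}

For $\br^1=\lift{w}$ and empty $\br^2$, the map $\Psi:R(v,w)\times R(u,v)\to R(u,w)$ sends $(x_-\CF(v),y_+\CF(v))$ to $x_+x_-\CF(v)=y_-y_+\CF(v)$. This is the formula of \cite[Definition 3.1]{ES}. So, under the identifications above, the maps of \cite{GKSS} and \cite{ES} coincide. This was asked in \cite[Section 1.4]{GKSS}.

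\begin{example}\label{ex:nonassoc}
Let $k=3$, and write a flag in $O_e$ as $g\CF^{\std}$, where $g\in U_-$ has entries $g_{21}=x$, $g_{32}=y$, $g_{31}=z$. Then $R(e,w_0)=\{z(xy-z)\ne0\}$. Consider the chain $e<s_1<s_2s_1<w_0$. Two-dimensional open Richardson varieties are tori, so splicing maps into them are isomorphisms. The two ways of splicing along the chain therefore have images $\CU_{s_1}=\{x\ne0\}$ and $\CU_{s_2s_1}=\{y\ne0\}$. These are different, and their intersection is $(\C^\times)^2\times(\C\setminus\{0,1\})$. By Theorem \ref{thm:main}(b), the two maps agree in homology.
\end{example}

\section{Splicing and composition}\label{sec:composition}

For $K\in D^b_B(\Fl)$, put
\[
\CH_v(K)=H^*_{T,c}\big(C^v,K|_{C^v}[-2\ell(v)]\big).
\]
Lemma \ref{lem:KL}(a) gives
\begin{equation}\label{eq:local}
K_\br|_{O_v}=\rho_v^!K^v_\br,\qquad\text{where } K_\br^v=\pi_*\CL_{\pi^{-1}(C^v)}.
\end{equation}
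By \eqref{eq:pair}, it follows that $\CH_v(K_\br)=\sH_{-*}(v,\br)$. The complex $K^v_{\lift{v}}$ is the skyscraper sheaf $\delta$ at $\CF(v)$, so $\CH_v(K_{\lift{v}})=\sR$. We define
\[
\theta:\Ext^*(K_{\lift{v}},K_\br)\to\CH_v(K_\br),\qquad\theta(f)=\CH_v(f)(1).
\]

\begin{lemma}\label{lem:theta}
The map $\theta$ is an isomorphism. Moreover, for every $f$ there is a unique $f^v\in\Ext^*(\delta,K_\br^v)$ such that $f|_{O_v}=\rho_v^!f^v$.
\end{lemma}
\begin{proof}
The object $K_{\lift{v}}$ is extended by zero from $O_v$, so restriction to $O_v$ does not change $\Ext^*(K_{\lift{v}},K_\br)$. The functor $\rho_v^!$ is fully faithful, because $\rho_v$ is a trivial fibration in affine spaces. Thus $f\mapsto f^v$ is an isomorphism onto $\Ext^*(\delta,K^v_\br)=H^*_T(i^!K_\br^v)$, where $i$ is the inclusion of the point $\CF(v)$ in $C^v$.

Under this isomorphism, $\theta$ is the natural map $H^*_T(i^!K^v_\br)\to H^*_{T,c}(C^v,K^v_\br)$. A one-parameter subgroup of $T$ contracts $C^v$ to $\CF(v)$. For a complex that is equivariant under such a contraction, the map from the costalk at the fixed point to compactly supported cohomology is an isomorphism \cite{Braden}. The $T$-equivariant statement follows, since forgetting equivariance detects isomorphisms.
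\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
By functoriality, $\theta((f*\id)\circ g)=\CH_u(f*\id)(\theta(g))$. So we must show that
\begin{equation}\label{eq:goal}
\CH_u(f*\id)(c)=\Psi_*(\theta(f)\times c)\qquad\text{for all }c\in\sH_*(u,\lift{v}\br^2).
\end{equation}
Let $p:Q\to\Fl$ be as in Section \ref{sec:splicing}. We suppress even shifts that do not depend on $K$. By proper base change,
\[
\CH_u(K*K_{\br^2})=H^*_{T,c}(Q,\,p^*K\otimes\CL_Q),
\]
naturally in $K$. Let $\CH'(K)$ be the same group with $Q$ replaced by its open subset $p^{-1}(O_v)$. Extension by zero gives a commutative square
\[
\begin{tikzcd}[column sep=huge]
\CH'(K_{\lift{v}})\arrow{r}{\CH'(f)}\arrow{d} & \CH'(K_{\br^1})\arrow{d}\\
\CH_u(K_{\lift{v}}*K_{\br^2})\arrow{r}{\CH_u(f*\id)} & \CH_u(K_{\br^1}*K_{\br^2}).
\end{tikzcd}
\]
The left map is an isomorphism, because $K_{\lift{v}}$ has zero stalks outside $O_v$. By \eqref{eq:pair}, the right map is pushforward along the open inclusion of pairs $\CU_v\subseteq Z(u,\br^1\br^2)$.

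To compute the top map, write $p^{-1}(O_v)=C^v\times p^{-1}(C_v)$ by Lemma \ref{lem:KL}(b). The divisors $D_j$ are pulled back from the second factor, and $\rho_vp$ is the first projection. By \eqref{eq:local} and Lemma \ref{lem:theta}, the top map is induced by
\[
f^v\boxtimes\id:\ \delta\boxtimes\CL_{p^{-1}(C_v)}\longrightarrow K^v_{\br^1}\boxtimes\CL_{p^{-1}(C_v)}.
\]
Hence it sends $c$ to the class $\theta(f)\times c$ on $Z(v,\br^1)\times Z(u,\lift{v}\br^2)$. Here this product has been identified with $\CU_v$ by the two isomorphisms of Lemma \ref{lem:KL}, that is, by $\Psi$. This proves \eqref{eq:goal}.

The same argument applies to non-equivariant morphisms, since convolution on the right with $K_{\br^2}$ is also a functor on the ordinary derived category of $\Fl$.
\end{proof}

\section{Splicing in all $a$-degrees}\label{sec:all-a}

\subsection{Setup}\label{sec:setup}

In this section $\Bbbk=\C$. All complexes on varieties come from mixed Hodge modules \cite{Saito}, and equivariant cohomology is computed on finite-dimensional approximations of the Borel construction. All mixed Hodge structures that occur are iterated extensions of Tate structures. Such a structure is graded by the subspaces $F^n\cap W_{2n}$, which we say have \emph{weight} $2n$. This grading is preserved by morphisms and tensor products. The \newword{defect} of a homogeneous class is its cohomological degree minus its weight.

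The algebraic counterpart of $Y(\br)$ is the smooth variety
\[
\hP=\hP(\br)=\{(\CF^\bullet,g)\in P(\br)\times G\mid\CF^r=g\CF^{\std}\}.
\]
The projection $q:\hP\to P=P(\br)$ is a $B$-torsor. Let $G_a=\{g\in G\mid\rk(g-1)\le a\}$, let $\hP_a$ be its preimage, and let $S_a=\hP_a\setminus\hP_{a-1}$. Thus $\hP_{-1}=\emptyset$ and $\hP_k=\hP$. For an equivariant complex $\CE$ on $P$, define
\[
\Gamma_a(\CE)=H^*_{T,c}\big(\hP,\sHom(\C_{S_a},q^!\CE)\big).
\]
For example, $\Gamma_a(\omega_P)=H^T_{-*}(\hP_a,\hP_{a-1})$.

The space $Y=Y(\br)$ is the real oriented blow-up $\tau:Y\to\hP$ along the components of $D^+$. Locally, this replaces the equation $z\in\C$ of each component by polar coordinates in $[0,\infty)\times S^1$. So $\tau$ is proper, $Y$ is a manifold with corners with interior $\hP\setminus D^+$, and $\omega_Y$ is extended by zero from the interior. Since $Y_a\setminus\partial Y_a=\tau^{-1}(S_a\setminus D^-)$, adjunction gives
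\[
\tau_*\sHom(\C_{Y_a\setminus\partial Y_a},\omega_Y)=\sHom\big(\C_{S_a}\otimes\C_{\hP\setminus D^-},\tau_*\omega_Y\big)=\sHom(\C_{S_a},q^!\CL_P).
\]
Therefore
\begin{equation}\label{eq:Y}
H^T_{-*}(Y_a,\partial Y_a)=\Gamma_a(\CL_P),
\end{equation}
and this defines weights on the left side.

Formula \eqref{eq:mu} defines a map $\mu:\hP(\br^1)\times\hP(\br^2)\to\hP(\br^1\br^2)$. It is a $B$-torsor and respects each $D_j$, so it lifts to the blow-ups. Inside $\hP_a\times\hP_b$, the preimage of $S_{a+b}$ is an open subset of $S_a\times S_b$. Restriction followed by extension by zero thus gives a map $\mu^*\C_{S_{a+b}}\to\C_{S_a}\boxtimes\C_{S_b}$. Combining it with the counit $\mu_!\mu^!\to\id$, we obtain a natural pairing
\begin{equation}\label{eq:pairing}
\Gamma_a(\CE_1)\otimes\Gamma_b(\CE_2)\to\Gamma_{a+b}(\CE)
\end{equation}
from every morphism $q^!\CE_1\boxtimes q^!\CE_2\to\mu^!q^!\CE$. For the complexes $\omega_P$, this is the cross product followed by $\mu_*$ on the pairs $(\hP_a,\hP_{a-1})$. For the complexes $\CL_P$, by the adjunction above, it is the same operation on the pairs $(Y_a,\partial Y_a)$.

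\subsection{Bott--Samelson bimodules}

Call a complex $\CE$ on $P$ \emph{elementary} if it is a direct sum of complexes $\omega_{P'}(n)[2n]$, where $P'$ is an intersection of divisors $D_j$ (possibly $P$ itself) or a $T$-fixed point. Then $M(\CE)=H^*_T(P,\CE)$ is an $\sR$-bimodule of defect $0$. The following lemma is a form of the result of \cite{WW1}.

\begin{lemma}\label{lem:WW}
For elementary $\CE$, the part of $H^*_{T,c}(\hP,q^!\CE)$ of defect $a$ is naturally isomorphic to $\HH^a(M(\CE))$. Classes of internal degree $j$ have weight $j-2a$.
\end{lemma}
\begin{proof}
The variety $\hP$ is a bundle of affine spaces over the $T$-torsor of isomorphisms between the graded pieces of $\CF^0$ and those of $\CF^r$. Up to a common sign, this torsor has equivariant Chern classes $x_i-x_i'$. We have $q_!q^!\CE=\CE\otimes q_!q^!\C$, and the truncations of the second factor give a spectral sequence, natural in $\CE$, with
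\[
E_2=M(\CE)\otimes H_*(T)=M(\CE)\otimes\Lambda^\bullet(\xi_1,\dots,\xi_k),\qquad d_2=\pm\sum(x_i-x_i')\xi_i.
\]
So $E_3=\HH^*(M(\CE))$. The space $H_a(T)$ has cohomological degree $-a$ and weight $-2a$, hence defect $a$. The differential $d_n$ raises $a$ by $n-1$. It also raises the defect by $1$, since it preserves weights. Thus $d_n=0$ for $n>2$, and the defect splits the filtration on the limit.
\end{proof}

In particular, $H^T_*(\hP)=\bigoplus_a\HH^a(M(\br))$.

\begin{proposition}\label{prop:rank}
The map $H^T_*(\hP_a)\to H^T_*(\hP)$ is injective, and its image is $\bigoplus_{l\le a}\HH^l(M(\br))$. The resulting isomorphisms
\[
H^T_*(\hP_a,\hP_{a-1})\cong\HH^a(M(\br))
\]
carry $\mu_*$ to the product in Hochschild cohomology.
\end{proposition}

\begin{proof}
{\it Step 1: For $l\le a$, the $\sR$-module $H^T_*(\hP_a,\hP_l)$ is torsion-free.}
Suppose first that $\br$ is empty. Then $\hP_a=B\cap G_a$. Conjugation by a regular dominant cocharacter retracts these sets simultaneously and $T$-equivariantly onto $T_a=T\cap G_a$. The set $T_a$ is the union of the $a$-dimensional coordinate subtori, and retracts onto the $a$-skeleton of $(S^1)^k$. So
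\begin{equation}\label{eq:skeleton}
H^T_*(T_a)=\sR\otimes\Lambda^{\le a}(\xi_1,\dots,\xi_k),
\end{equation}
and $H^T_*(T_a,T_l)$ is free over $\sR$.

For general $\br$, let $B$ act on $\hP$ by translating flags and conjugating $g$. The smooth variety $G\times^B\hP$ consists of pairs $(\CF^\bullet,g)$ with $\CF^0$ arbitrary and $\CF^r=g\CF^0$. It is proper over $G$. Let $\mathcal{A}_\br$ be the pushforward of its constant sheaf, a complex on $G$ that is equivariant for conjugation. Since $G/B$ is compact and $U_+$ is contractible, we have an isomorphism of modules over $H^*_G(\pt)=\sR^{S_k}$, up to a shift,
\begin{equation}\label{eq:character}
H^T_*(\hP_a,\hP_l)\cong H^*_{G,c}\big(G,\sHom(\C_{G_a\setminus G_l},\mathcal{A}_\br)\big).
\end{equation}
By the equivariant decomposition theorem \cite{BL}, $\mathcal{A}_\br$ is a direct sum of shifted simple perverse sheaves. These are, by definition, unipotent character sheaves. We now use Lusztig's classification \cite{Lusztig}: every unipotent character sheaf on $\GL(k)$ is, up to a shift, a direct summand of the Grothendieck--Springer sheaf $\mathcal{A}_\emptyset$.

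It follows that \eqref{eq:character} is a direct summand of a sum of shifts of the same module for the empty word. Hence it is torsion-free over $\sR^{S_k}$. Every nonzero polynomial divides a nonzero symmetric polynomial, so it is also torsion-free over $\sR$.

{\it Step 2: Localization.}
In a $T$-fixed point of $\hP$ the matrix $g$ is diagonal, so $\CF^r=\CF^{\std}$. Thus $(\hP_a)^T=\Omega(\br)\times T_a$, where $\Omega(\br)$ is the finite set of galleries of coordinate flags that begin and end at $\CF^{\std}$. Each $\epsilon\in\Omega(\br)$ has a point class, which defines a bimodule map $[\epsilon]:\sR\to M(\br)$. By the naturality in Lemma \ref{lem:WW}, pushforward from $\{\epsilon\}\times T$ is the induced map
\begin{equation}\label{eq:fixed}
[\epsilon]_*:\sR\otimes\Lambda^\bullet(\xi_1,\dots,\xi_k)=\HH^*(\sR)\to\HH^*(M(\br)).
\end{equation}
By \eqref{eq:skeleton} and the localization theorem, the first claim of the proposition holds over the fraction field of $\sR$. Since $H^T_*(\hP_a)$ is torsion-free, the map to $H^T_*(\hP)$ is injective. Its image and $\HH^{\le a}(M(\br))$ are two submodules with the same localization, and by Step 1 both have torsion-free quotients. So they are equal.

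{\it Step 3: Products.}
It suffices to show that $\mu_*$ is the Hochschild product on the total spaces $H^T_*(\hP)=\HH^*(M(\br))$. Both operations are $\sR$-bilinear and their target is torsion-free. So it is enough to compare them on the images of the maps \eqref{eq:fixed}.

On fixed points, $\mu((\epsilon,t),(\epsilon',t'))=(\epsilon\epsilon',tt')$, where $\epsilon\epsilon'$ is the concatenation. The Pontryagin product on $H_*(T)$ is the exterior product. Hence
\[
\mu_*\big([\epsilon]_*\eta\times[\epsilon']_*\eta'\big)=[\epsilon\epsilon']_*(\eta\wedge\eta').
\]
On the other hand, $[\epsilon\epsilon']=[\epsilon]\otimes[\epsilon']$ in $M(\br^1)\otimes_\sR M(\br^2)$. Indeed, both classes vanish at all fixed points other than $\epsilon\epsilon'$, and the tangent weights at $\epsilon\epsilon'$ are those at $\epsilon$ together with those at $\epsilon'$. The Hochschild product is natural, and on $\HH^*(\sR)$ it is the exterior product. So it is given by the same formula.
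\end{proof}

\begin{example}
Let $k=2$ and let $\br$ have one letter, so that $\hP=\GL(2)$. Then $\hP_1$ is the cone $\det(g-1)=0$ with its singular matrices removed. The removed set is a smooth affine quadric surface, so $(\hP_1,\hP_0)$ has ordinary homology of rank one in degrees $1$ and $3$. These two classes correspond to the two generators of $\HH^1(M_1)$. The classes of degrees $0$ and $4$ in $\GL(2)$ correspond to $\HH^0(M_1)$ and $\HH^2(M_1)$.
\end{example}

\subsection{Rouquier complexes}

\begin{proof}[Proof of Theorem \ref{thm:all-a}]
(a) For a smooth divisor $D$ with open complement $j$, there are triangles
\[
j_!\omega\to\omega\to\omega_D(1)[2]\xrightarrow{+1},\qquad \omega_D\to\omega\to j_*\omega\xrightarrow{+1}.
\]
The complex $\CL=\CL_P$ is a shifted mixed Hodge module, and locally it is an external product of these two cases. So its weight filtration, indexed decreasingly as $\CL^{\ge p}$, has graded pieces $\CE^p[-p]$, where
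\[
\CE^p=\bigoplus_{|A^+|-|A^-|=p}\omega_{D_A}(|A^+|)[2|A^+|].
\]
Here $A=A^+\sqcup A^-$ runs over sets of positive and negative letters, and $D_A=\bigcap_{j\in A}D_j$. The connecting maps $\CE^p\to\CE^{p+1}$ are the signed sums of the restrictions and pushforwards in the two triangles. Therefore $M(\CE^\bullet)=\sC(\br)$.

Apply Proposition \ref{prop:rank} to each Bott--Samelson variety $D_A$. We get $\Gamma_a(\CE^p)=\HH^a(\sC^p(\br))$, and this space has defect $a$. The identification is compatible with the connecting maps, because it is built from Lemma \ref{lem:WW} and the maps $\C_{S_a}\to\C_{\hP_a}\leftarrow\C_{\hP}$, which act naturally in $\CE$.

So the spectral sequence of the filtered object $\CL$ for the functor $\Gamma_a$ has $E_2=\HHH^a(\br)$. Its $p$-th column has defect $a+p$. Every differential raises the defect by $1$, so the spectral sequence degenerates at $E_2$, and the defect splits the filtration on the limit. By \eqref{eq:Y} this proves (a). Explicitly, the part of $\HHH^a(\br)$ of internal degree $j$ and cohomological degree $p$ is
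\begin{equation}\label{eq:gradings}
\text{the part of weight } j-2a \text{ in } H^T_{a-j-p}\big(Y_a(\br),\partial Y_a(\br)\big).
\end{equation}

(b) The isomorphism in (a) has the following description. A class in $\Gamma_a(\CL)$ of defect $a+p$ lifts to $\Gamma_a(\CL^{\ge p})$. The image of the lift in $\Gamma_a(\CE^p[-p])$ is a cocycle, and it represents the corresponding element of $\HHH^a(\br)$.

Write $\CL_1,\CL_2,\CL$ for the complexes attached to $\br^1,\br^2,\br^1\br^2$. Since $\mu$ is smooth, $q^!\CL_1\boxtimes q^!\CL_2=\mu^!q^!\CL$ as filtered objects. So we have morphisms
\[
q^!\CL_1^{\ge p}\boxtimes q^!\CL_2^{\ge p'}\to\mu^!q^!\CL^{\ge p+p'},
\]
which on graded pieces are the inclusions of the summands indexed by pairs of subwords. By the naturality of \eqref{eq:pairing}, the product of two lifts is a lift of the product, and its cocycle is the product of the two cocycles, with the Koszul sign. By Proposition \ref{prop:rank}, the latter product is the Hochschild product.

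(c) The space $Z(e,\br)$ is the interior of the manifold with corners $\widetilde{Z}(\br)$. Since $\omega_{\widetilde{Z}(\br)}$ is extended by zero from the interior, both pairs have homology $H^*_{T,c}(C^e,K_\br)$. The space $Y_0(\br)$ is the fiber of $\widetilde{P}(\br)\to\Fl$ over $\CF^{\std}$. By base change, its relative homology is $H^*_T(i^!K_\br)$, where $i$ is the inclusion of $\CF^{\std}$. The map from this group to $H^*_{T,c}(C^e,K_\br)$ is the isomorphism from the proof of Lemma \ref{lem:theta}.

The proof of Theorem \ref{thm:main}(a) defines $\Psi$ as an open embedding before $D^+$ is removed, so $\Psi$ lifts to the blow-ups. For $v=e$ we have $x_+=y_+=1$, and $\Psi(\CF^\bullet,\CG^\bullet)=(\CF^\bullet,x_-\CG^\bullet)$. On $Y_0$ we have $x_-=1$, and this is \eqref{eq:mu} with $g=h=1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:HHH}]
The case $u=v=e$ is contained in Theorem \ref{thm:all-a}. In general, write $U=K_{\lift{u}}$ and $V=K_{\lift{v}}$, and let $\mathbf{1}$ be the monoidal unit. Consider the autoequivalences
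\[
E'(K)=V^{-1}*K,\qquad E(K)=V^{-1}*K*U^{-1}*V.
\]
Fix isomorphisms $E'(V)\cong\mathbf{1}$ and $E(U)\cong\mathbf{1}$. Up to even shifts and Tate twists, we get isomorphisms
\begin{align*}
E'&:\Ext^*(V,K_{\br^1})\cong\Ext^*(\mathbf{1},K_{\gamma^1}),\\
E&:\Ext^*(U,V*K_{\br^2})\cong\Ext^*(\mathbf{1},K_{\gamma^2}),\\
E&:\Ext^*(U,K_{\br^1\br^2})\cong\Ext^*(\mathbf{1},K_{\gamma^1\gamma^2}).
\end{align*}
They satisfy $E((f*\id)\circ g)=(E'(f)*\id)\circ E(g)$. Apply Theorem \ref{thm:main}(b) to both sides. It identifies $\Psi_*$ with the map induced by the splicing $Z(e,\gamma^1)\times Z(e,\gamma^2)\to Z(e,\gamma^1\gamma^2)$, which is the case already treated.

For the last claim, take $u=w_0$ and $v=w_0ww_0$, and use the braid identities $\Delta=\lift{w^{-1}w_0}\cdot\lift{v}$ and $\Delta\lift{w}=\lift{v}\Delta$.
\end{proof}

\section{Beyond the open set}\label{sec:rest}

\subsection{The spectral sequence}

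\begin{proof}[Proof of Corollary \ref{cor:bar}]
We work in the dg category of complexes on $\Fl$ that are constructible along the cells $C_v$. The objects $K_{\lift{v}}$ generate it. By Lemma \ref{lem:theta}, $\Ext^*(K_{\lift{v}},K_{\lift{v'}})$ vanishes unless $v\le v'$, and it equals $\Bbbk$ for $v=v'$. Let $\mathcal{S}$ be the dg subcategory on these objects that keeps all morphisms for $v<v'$, the scalars for $v=v'$, and nothing else. It is quasi-equivalent to the full subcategory.

The evaluation map $\RHom(\mathcal{S},K)\otimes^L_{\mathcal{S}}\mathcal{S}\to K$ is an isomorphism for each generator, and hence for all $K$. Take $K=K_{\br^1}$ and apply $\RHom(K_{\lift{u}},-*K_{\br^2})$. This gives
\[
\RHom(K_{\lift{u}},K_{\br^1\br^2})\simeq\RHom(\mathcal{S},K_{\br^1})\otimes^L_{\mathcal{S}}\RHom(K_{\lift{u}},\mathcal{S}*K_{\br^2}).
\]
Compute the right side by the normalized bar complex. It is a finite sum over the chains $v_0<\dots<v_m$, and we filter it by $m$. Lemma \ref{lem:theta} and the K\"unneth formula give the stated $E^1$-page. The differential $d^1$ is an alternating sum of compositions, and these are splicing maps by Theorem \ref{thm:main}(b).
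\end{proof}

\subsection{The complement of the image}

We now assume that $\br=\br^1\br^2$ is positive, and adapt Deodhar's decomposition \cite{Deodhar} to the cut. Let $\lift{v}=\sigma_{j_1}\cdots\sigma_{j_m}$. Consider the following $r+m$ operations on $S_k$, in this order:
\begin{itemize}
\item right multiplication by $s_{i_1},\dots,s_{i_{r_1}}$;
\item left multiplication by $s_{j_m},\dots,s_{j_1}$;
\item right multiplication by $s_{i_{r_1+1}},\dots,s_{i_r}$.
\end{itemize}
A \newword{walk} is a sequence $\mathbf{y}=(y_0=v^{-1},y_1,\dots,y_{r+m}=u)$ in $S_k$ in which $y_t$ is either the result of the $t$-th operation on $y_{t-1}$, or equals $y_{t-1}$. The second option is allowed only if the operation would increase the length. An \emph{ascent} is a step with $\ell(y_t)>\ell(y_{t-1})$.

Let $B_i(z)$ be the identity matrix with the block $\left(\begin{smallmatrix}z&-1\\1&0\end{smallmatrix}\right)$ in rows and columns $i,i+1$. Put $B_{\le t}(\mathbf{z})=B_{i_1}(z_1)\cdots B_{i_t}(z_t)$. The flags $\CF^t=B_{\le t}(\mathbf{z})\CF^{\std}$ identify $P(\br)\setminus D^+$ with $\C^r$, so $B$ acts on $\C^r$. The set $\CU_v\subseteq Z(u,\br)$ is the locus where the minors $\Delta_{v[i],[i]}(B_{\le r_1}(\mathbf{z}))$ are all nonzero. Here $[i]=\{1,\dots,i\}$.

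\begin{theorem}\label{thm:walks}
Suppose that $\CU_v\neq\emptyset$. The irreducible components of $Z(u,\br)\setminus\CU_v$ are in bijection with the walks that have exactly $\ell(u)+1$ ascents and satisfy $y_{r_1}\ne e$. The $i$-th minor vanishes on the component of $\mathbf{y}$ if and only if $y_{r_1}[i]\ne[i]$.
\end{theorem}

\begin{proof}
Put $v_l=s_{j_1}\cdots s_{j_l}$. To $\mathbf{z}\in\C^r$ we attach the matrices $A_0(\mathbf{z}),\dots,A_{r+m}(\mathbf{z})$ given by
\[
v^{-1}B_{\le t}(\mathbf{z})\ \ (0\le t\le r_1),\qquad v_l^{-1}B_{\le r_1}(\mathbf{z})\ \ (m>l\ge0),\qquad B_{\le t}(\mathbf{z})\ \ (r_1<t\le r).
\]
For a sequence $\mathbf{y}$ ending at $u$, let $Z_{\mathbf{y}}$ be the locus where $A_t\in B_-y_tB$ for all $t$. These sets partition $Z(u,\br)$.

Introduce new variables $\mathbf{p}\in\C^m$, and put $n_l=B_{j_{l+1}}(p_{l+1})\cdots B_{j_m}(p_m)v^{-1}$. Let $A'_t(\mathbf{p},\mathbf{z})$ be the matrices
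\[
v^{-1}B_{\le t}(\mathbf{z}),\qquad n_lB_{\le r_1}(\mathbf{z}),\qquad n_0B_{\le t}(\mathbf{z}),
\]
with the same ranges of indices. Since $\lift{v}$ is reduced, $n_0\in B$ and $v_l^{-1}n_0\in B_-n_l$ for $0\le l\le m$. Hence $A_t(n_0\cdot\mathbf{z})\in B_-A'_t(\mathbf{p},\mathbf{z})B$. So the automorphism $(\mathbf{p},\mathbf{z})\mapsto(\mathbf{p},n_0\cdot\mathbf{z})$ maps the locus $Z'_{\mathbf{y}}$ where all $A'_t\in B_-y_tB$ onto $\C^m\times Z_{\mathbf{y}}$.

Each $A'_t$ is obtained from $A'_{t-1}$ by left or right multiplication by some $B_i(z)$, with $z$ a new variable. Suppose that $A\in B_-yB$. If $ys_i<y$, then $AB_i(z)\in B_-ys_iB$ for all $z$. If $ys_i>y$, this holds for exactly one $z$, which depends regularly on $A$, and $AB_i(z)\in B_-yB$ for all other $z$. The rule for left multiplication is symmetric. It follows that $Z'_{\mathbf{y}}$ is nonempty exactly when $\mathbf{y}$ is a walk. In that case it is irreducible, and its codimension is the number of ascents. The same is then true of $Z_{\mathbf{y}}\subseteq\C^r$.

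The $i$-th minor is, up to sign, a principal minor of $A_{r_1}$. So it is nowhere zero on $Z_{\mathbf{y}}$ if $y_{r_1}[i]=[i]$, and identically zero otherwise. Thus $Z(u,\br)\setminus\CU_v$ is the union of the $Z_{\mathbf{y}}$ with $y_{r_1}\neq e$. It is also the zero set of a nonzero function on the irreducible variety $Z(u,\br)$, so it has pure codimension $\ell(u)+1$ in $\C^r$. Its components are therefore the closures of the pieces of this codimension.
\end{proof}

\begin{corollary}
If $\CU_v\ne\emptyset$, the following are equivalent: there is no walk as in Theorem \ref{thm:walks}; the splicing map is onto $Z(u,\br)$; it induces an injection on ordinary homology.
\end{corollary}
\begin{proof}
The first two conditions are equivalent by the theorem, and they imply the third. If the complement of $\CU_v$ has a component, a small loop around it bounds a disk in $Z(u,\br)$. The loop is nonzero in $H_1(\CU_v)$, because the product of the minors has positive winding number along it.
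\end{proof}

\begin{example}
Let $k=4$, $u=e$, $v=s_2$, $\br^1=\sigma_3\sigma_2\sigma_1\sigma_2\sigma_3$, and let $\br^2$ be empty. There are two walks with one ascent and $y_5\ne e$:
\[
(s_2,\ s_2s_3,\ s_2s_3,\ s_2s_3,\ s_2s_3,\ s_2,\ e),\qquad (s_2,\ s_2,\ e,\ e,\ s_2,\ s_2,\ e).
\]
They account for the two factors of the minor $\Delta_{\{1,3\},\{1,2\}}=z_1z_4$, computed in \cite[Section 5.3]{GKSS}.
\end{example}

\end{document}
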